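# A short proof of uniqueness and representation for second-order BSDEs with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Kazi-Tani, Possamaï and Zhou says that the solution of a second-order BSDE with jumps is unique and is an essential supremum of solutions of ordinary BSDEs. We derive both assertions from one inequality, proved by applying Itô's formula once to $(x^+)^{3/2}$. We use no comparison theorem, linearisation, stochastic exponential or change of measure. The original proof relies on a bound on the jump compensators that is missing from its hypotheses. We state this bound, and show by an example that the theorem is false if it is simply omitted.

## 1. Introduction

### Known results

Soner, Touzi and Zhang [STZ] proved representation and uniqueness for second-order BSDEs (2BSDEs) driven by continuous martingales. Kazi-Tani, Possamaï and Zhou [KPZ, Theorem 4.1] extended the result to jumps. Their proof follows [STZ] and has four ingredients:

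1. a comparison theorem for supersolutions with jumps, extending Royer's [Ro];
2. a linearisation of the generator, with the associated Doléans-Dade exponential;
3. moment bounds for this exponential, based on work of Lépingle and Mémin;
4. a pasting argument for the underlying measures.

The same scheme is used in [PTZ], whose approach was adapted to jumps in [DMZ]. The most general well-posedness theory is that of Possamaï, Rodrigues and Saplaouras [PRS1, PRS2]. It also covers existence and jumps at predictable times, which we do not consider. The works [MPZ, RTY] use different minimality conditions, and so prove different statements.

In the continuous case, O, Kim and Pak [OKP] approached the representation through $L^p$ estimates with $p<2$; see the account in [PRS1, §1]. We also use an exponent below 2. Applying Itô's formula to such powers is classical for BSDEs [BDHPS]. With jumps it has been handled by splitting the jumps according to their size relative to the solution [KP].

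### What is new

We replace ingredients 1–3 by a single inequality. If $Y$ and $Y'$ are supersolutions with $Y_r\le Y'_r$, and $K$ is the nondecreasing process of $Y$, then
$$
\mathbb E\big[((Y_t-Y'_t)^+)^{3/2}\big]\le C\,\mathbb E\big[(K_r-K_t)^{3/2}\big]. \tag{1}
$$
Two observations make its proof short. Adding $e^{Ls}(K_s-K_t)$ to $Y_s-Y'_s$ gives the $dK$ term a favourable sign, so that it can be discarded. Young's inequality then controls jumps of all sizes at once.

Inequality (1) gives both halves of the representation. It also gives uniqueness directly, without auxiliary BSDEs or martingale representation. Ingredient 4 remains, and we prove what we need of it.

### A missing hypothesis

As printed, [KPZ, Theorem 4.1] is false: Section 5 gives two solutions of the same equation. The moment bound (4.4) of [KPZ] is justified through their Lemma A.6, which assumes that a predictable bracket is bounded. In the application this bracket contains $\iint\gamma^2\,d\nu^P ds$, which the stated assumptions do not bound.

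We include this bound as hypothesis (B) below. It is our only addition. It is vacuous when the generator does not depend on the jump integrand, and Remark 3 weakens it to a moment condition.

## 2. Setting and statement

Let $\Omega$ be the space of càdlàg paths $[0,T]\to\mathbb R^d$ starting at $0$. Let $B$ be the canonical process, $(\mathcal F_t)$ its filtration, $(\mathcal F_t^+)$ the right-continuous version, and $\mu$ the jump measure of $B$ on $E=\mathbb R^d\setminus\{0\}$.

Let $\mathcal P$ be a nonempty family of local martingale laws. Under $P\in\mathcal P$, the continuous part $B^{P,c}$ has bracket $\int\hat a_s\,ds$, and $\mu$ has compensator $\nu^P_s(dx)\,ds$. Write $\tilde\mu^P$ for the compensated measure. Stochastic calculus under $P$ takes place in the $P$-augmentation of $(\mathcal F_t^+)$, and we use its basic facts [JS] freely. Put
$$
\mathcal P(t,P)=\{Q\in\mathcal P: Q=P\text{ on }\mathcal F_t^+\},\qquad |z|_s=|\hat a_s^{1/2}z|,\qquad \|u\|_s=\|u\|_{L^2(\nu_s^P)}.
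$$
The generator under $P$ is $f^P_s(y,z,u)=F_s(\omega,y,z,u,\hat a_s,\nu^P_s)$.

Consider triples $(Y,Z,U)$ on $[0,r]$, with $Y$ càdlàg and adapted, $Z$ and $U$ predictable, and
$$
\|(Y,Z,U)\|_P^2:=\mathbb E^P\Big[\sup_{s\le r}Y_s^2+\int_0^r\big(|Z_s|_s^2+\|U_s\|_s^2\big)ds\Big]<\infty .
$$
Such a triple is a **$P$-supersolution** if
$$
dY_s=-f^P_s(Y_s,Z_s,U_s)\,ds+Z_s\cdot dB^{P,c}_s+\int_EU_s(x)\,\tilde\mu^P(ds,dx)-dK^P_s \tag{2}
$$
for a predictable nondecreasing process $K^P$ with $K_0^P=0$. It is a **$P$-solution** if $K^P=0$.

A **solution of the 2BSDE** with terminal value $\xi$ is an $(\mathcal F_t^+)$-adapted triple with the following properties. For every $P\in\mathcal P$ it is a $P$-supersolution on $[0,T]$ with $Y_T=\xi$ a.s. It satisfies $\sup_P\|(Y,Z,U)\|_P<\infty$. Finally,
$$
\operatorname*{ess\,inf}_{Q\in\mathcal P(t,P)}\mathbb E^Q\big[K^Q_T-K^Q_t\mid\mathcal F_t^+\big]=0\quad P\text{-a.s., for all }t\le T,\ P\in\mathcal P. \tag{3}
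$$
This is [KPZ, Definition 3.2], because $K^Q_t=K^P_t$ a.s. for $Q\in\mathcal P(t,P)$.

We make three hypotheses.

**(A) Generator.** There are a constant $L\ge0$ and progressive processes $\ell^P\ge0$ such that the following holds for every $P$, $ds\otimes P$-a.e. For any two arguments $(y,z,u)$ and $(y',z',u')$ there is a Borel function $\gamma:E\to[-1,L]$ with $\|\gamma\|_s^2\le\ell_s^P$ and
$$
f^P_s(y,z,u)-f^P_s(y',z',u')\le L|y-y'|+L|z-z'|_s+\int_E\gamma\,(u-u')\,d\nu^P_s .
$$
Moreover, $m_0:=\sup_P\mathbb E^P\big[(\int_0^T|f^P_s(0,0,0)|\,ds)^2\big]<\infty$.

**(B) Jump bound.** There is a constant $\Lambda$ such that $\int_0^T\ell^P_s\,ds\le\Lambda$ $P$-a.s. for every $P$.

**(C) Pasting.** If $Q_1,Q_2\in\mathcal P$ agree on $\mathcal F_t^+$ and $A\in\mathcal F_t^+$, then $Q_1(\cdot\cap A^c)+Q_2(\cdot\cap A)\in\mathcal P$.

Section 4 shows that (A) and (C) hold in the setting of [KPZ].

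**Theorem.** *Assume (A), (B) and (C).*

**(a)** *The 2BSDE has at most one solution with a given terminal value.*

**(b)** *Let $(Y,Z,U)$ be a solution and $0\le t<r\le T$. For $Q\in\mathcal P$, let $(y^Q,z^Q,u^Q)$ be the $Q$-solution on $[0,r]$ with $y^Q_r=Y_r$. Then, for every $P\in\mathcal P$,*
$$
Y_t=\operatorname*{ess\,sup}_{Q\in\mathcal P(t,P)}y_t^Q\qquad P\text{-a.s.}
$$

As in [KPZ], statement (b) presupposes that the ordinary BSDEs have solutions. These are unique by Lemma 1. We do not need the conditional integrability of the data or the continuity in $\omega$ assumed in [KPZ], and $\gamma$ may take the value $-1$.

## 3. Proof

Besides basic stochastic calculus, we use one standard result. If $\varphi$ is convex and $C^1$, and $\varphi'$ is locally absolutely continuous, then Itô's formula for $\varphi(X)$ holds in its usual form for every semimartingale $X$ [Pr, Chapter IV, Theorems 70–71].

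We first record a bound on $K^P$. For a $P$-supersolution, (A), (B) and Cauchy–Schwarz give
$$
\int_0^r|f_s^P(Y_s,Z_s,U_s)|\,ds\le\int_0^r\big(|f^P_s(0,0,0)|+L|Y_s|+L|Z_s|_s\big)ds+\Big(\Lambda\int_0^r\|U_s\|_s^2\,ds\Big)^{1/2}.
$$
Solving (2) for $K^P_r$ and using the Itô isometry, we get
$$
\mathbb E^P[(K_r^P)^2]\le C\big(m_0+\|(Y,Z,U)\|_P^2\big). \tag{4}
$$
Here and below, $C$ depends only on $L$, $T$ and $\Lambda$.

**Lemma 1.** *Let $(Y,Z,U)$ and $(Y',Z',U')$ be $P$-supersolutions on $[0,r]$, with nondecreasing processes $K$ and $K'$. If $Y_r\le Y'_r$, then (1) holds under $P$ for every $t\le r$.*

*Proof.* We omit the superscript $P$.

**Step 1: absorbing $K$.** For $s\in[t,r]$ put
$$
X_s=Y_s-Y'_s+e^{Ls}(K_s-K_t),\qquad \zeta_s=Z_s-Z'_s,\qquad v_s=U_s-U'_s .
$$
By (4), $X^*:=\sup_s|X_s|$ is square integrable. By (2),
$$
dX_s=-g_s\,ds+\zeta_s\cdot dB^c_s+\int_Ev_s(x)\,\tilde\mu(ds,dx)+dV_s,
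$$
where
$$
g_s=f_s(Y_s,Z_s,U_s)-f_s(Y'_s,Z'_s,U'_s)-Le^{Ls}(K_s-K_t),\qquad dV_s=(e^{Ls}-1)\,dK_s+dK'_s .
$$
The process $V$ is predictable and nondecreasing. Since $|Y_s-Y'_s|\le|X_s|+e^{Ls}(K_s-K_t)$, hypothesis (A) gives, for almost every $(s,\omega)$, a function $\gamma$ with
$$
g_s\le L|X_s|+L|\zeta_s|_s+\int_E\gamma v_s\,d\nu_s,\qquad -1\le\gamma\le L,\qquad\|\gamma\|_s^2\le\ell_s. \tag{5}
$$

**Step 2: Itô's formula.** Let
$$
\varphi(x)=\tfrac23(x^+)^{3/2},\qquad R(x,v)=\varphi(x+v)-\varphi(x)-\varphi'(x)v\ge0 .
$$
The jump term in Itô's formula for $\varphi(X)$ is $\sum R(X_{s-},\Delta X_s)$. It is locally integrable, because its jumps are at most $3(X^*)^{3/2}$.

The jump times of $B$ are totally inaccessible, so $V$ does not jump at them. These times therefore contribute $\iint R(X_{s-},v_s(x))\,\mu(ds,dx)$ to the sum, and we compensate this part. The rest of the sum is nondecreasing, and so is $\int\varphi'(X_{s-})\,dV_s$. Hence
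$$
d\varphi(X_s)=b_s\,ds+d(\text{local martingale})+d(\text{nondecreasing process}), \tag{6}
$$
where
$$
b_s=-\sqrt{X_s^+}\,g_s+\mathbf 1_{\{X_s>0\}}\frac{|\zeta_s|_s^2}{4\sqrt{X_s}}+\int_ER(X_s,v_s)\,d\nu_s .
$$

**Step 3: two elementary inequalities.** For $x>0$, $\sigma\ge0$, $v\in\mathbb R$ and $\gamma\ge-1$,
$$
L\sqrt x\,\sigma\le\frac{\sigma^2}{4\sqrt x}+L^2x^{3/2},\qquad\quad \sqrt x\,\gamma v\le R(x,v)+\Big(1+\frac\gamma3\Big)\gamma^2x^{3/2}. \tag{7}
$$
The first is the arithmetic–geometric mean inequality. For the second, apply Young's inequality $aw\le\varphi(w)+a^3/3$, valid for $a\ge0$ and $w\in\mathbb R$, with $a=(1+\gamma)\sqrt x$ and $w=x+v$. It gives
$$
\sqrt x\,\gamma v\le R(x,v)+\Big(\tfrac23+\tfrac13(1+\gamma)^3-(1+\gamma)\Big)x^{3/2},
$$
and the bracket equals $\gamma^2+\gamma^3/3$.

If $X_s\le0$, then $b_s\ge0$. If $X_s>0$, then (5) and (7) give $b_s\ge-\big(L+L^2+(1+L)\ell_s\big)X_s^{3/2}$. In both cases
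$$
b_s\ge-\rho_s\varphi(X_s),\qquad \rho_s:=\tfrac32(1+L)(L+\ell_s).
$$
This inequality no longer contains $\gamma$, so no measurable choice of $\gamma$ is needed.

**Step 4: conclusion.** By (6), the process $\Phi_s=\exp(\int_t^s\rho)\,\varphi(X_s)$ is the sum of a local martingale and a nondecreasing process. By (B), $0\le\Phi\le C(X^*)^{3/2}$. Localisation and dominated convergence give
$$
\mathbb E\varphi(X_t)\le\mathbb E\Phi_r\le C\,\mathbb E\varphi(X_r).
$$
Since $X_t=Y_t-Y'_t$ and $X_r\le e^{LT}(K_r-K_t)$, this proves (1). ∎

The next lemma is the directedness argument of [STZ], applied to the first moment of $K$.

**Lemma 2.** *Given a solution of the 2BSDE, $t\le T$ and $P\in\mathcal P$, there are $Q_n\in\mathcal P(t,P)$ such that*
$$
\varepsilon_n:=\mathbb E^{Q_n}\big[(K_T^{Q_n}-K_t^{Q_n})^{3/2}\big]\longrightarrow0 .
$$

*Proof.* For $Q\in\mathcal P(t,P)$ put $k^Q=K^Q_T-K^Q_t$ and $m(Q)=\mathbb E^Q[k^Q\mid\mathcal F_t^+]$.

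Conditioning on a non-null event $A\in\mathcal F_t^+$ preserves local martingales on $[t,T]$. So on $A$ and after time $t$, the characteristics of $B$ and the increments of the stochastic integrals in (2) depend only on $Q(\cdot\mid A)$. The same is then true of $k^Q$.

Consequently the measure pasted in (C) has $m=m(Q_1)\mathbf 1_{A^c}+m(Q_2)\mathbf 1_A$. Taking $A=\{m(Q_2)<m(Q_1)\}$ shows that the family $\{m(Q)\}$ is closed under pairwise minima.

An essential infimum is attained along a countable subfamily, so (3) provides $Q_n$ with $m(Q_n)\downarrow0$ $P$-a.s. By dominated convergence, $\mathbb E^{Q_n}[k^{Q_n}]=\mathbb E^P[m(Q_n)]\to0$. By Cauchy–Schwarz and (4),
$$
\varepsilon_n^2\le\mathbb E^{Q_n}[k^{Q_n}]\;\mathbb E^{Q_n}[(k^{Q_n})^2]\longrightarrow0. \qquad∎
$$

**Proof of the Theorem.** Fix a solution $(Y,Z,U)$, a time $t$ and a measure $P$. Take $Q_n$ from Lemma 2.

(a) Let $(Y',Z',U')$ be another solution with the same terminal value. Apply Lemma 1 under $Q_n$ with $r=T$. Since $Q_n=P$ on $\mathcal F_t^+$,
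$$
\mathbb E^P\big[((Y_t-Y'_t)^+)^{3/2}\big]\le C\varepsilon_n\to0 .
$$
By symmetry and right-continuity, $Y=Y'$ $P$-a.s.

By (2), the difference of the two martingale parts is then predictable and of finite variation, so it vanishes. The Itô isometry gives $\|(0,Z-Z',U-U')\|_P=0$. Finally, (2) and (A) give $K^P=K'^P$.

(b) Choose $\mathcal F_t^+$-measurable versions of the $y_t^Q$, and let $S$ be their essential supremum. Apply Lemma 1 under $Q$ to the ordered pair $(y^Q,Y)$. The right side of (1) is zero, so $y^Q_t\le Y_t$. Hence $S\le Y_t$ $P$-a.s.

Now apply Lemma 1 under $Q_n$ to the ordered pair $(Y,y^{Q_n})$:
$$
\mathbb E^P\big[(Y_t-S)^{3/2}\big]\le\mathbb E^{Q_n}\big[(Y_t-y_t^{Q_n})^{3/2}\big]\le C\varepsilon_n\to0 .
$$
Thus $Y_t=S$ $P$-a.s. ∎

**Remark 3.** The Theorem remains true if (B) is weakened to
$$
\sup_P\mathbb E^P\exp\Big(q\int_0^T\ell^P_s\,ds\Big)<\infty\quad\text{for every }q>0 .
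$$
Indeed, replace $\Lambda$ by $\int_0^T\ell^P_s\,ds$ in the display before (4). Hölder's inequality then bounds $K^P_T$ in $L^{7/4}(P)$, uniformly in $P$ for a solution of the 2BSDE. It also gives $X^*\in L^{7/4}$ in Lemma 1.

The weight $W=\exp\int_t^r\rho$ has moments of all orders, uniformly in $P$, so $\Phi$ is still dominated by an integrable variable. With $k=K_r-K_t$, the right side of (1) becomes a constant times
$$
\mathbb E[Wk^{3/2}]\le(\mathbb EW^{10})^{1/10}\,(\mathbb Ek)^{1/10}\,(\mathbb Ek^{7/4})^{4/5}.
$$
This tends to zero along the measures $Q_n$, and the rest of the proof is unchanged.

## 4. The setting of [KPZ] satisfies (A) and (C)

### Hypothesis (A)

Assumption 3.1(iii) of [KPZ] is the Lipschitz condition in $(y,\hat a^{1/2}z)$. Assumption 3.1(iv) supplies the upper bound in $u$, with
$$
c_1(1\wedge|x|)\le\gamma(x)\le c_2(1\wedge|x|),\qquad -1<c_1\le0\le c_2 .
$$
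So we may take $\ell_s^P=(1\vee c_2)^2\int_E(1\wedge|x|^2)\,\nu^P_s(dx)$, or any smaller bound for $\|\gamma\|_s^2$. If $F$ does not depend on $u$, we may take $\ell^P=0$.

Assumption 3.2(ii), evaluated at time $T$, gives $\sup_P\mathbb E^P[(\int_0^T|f^P_s(0,0,0)|^\kappa ds)^{2/\kappa}]<\infty$ for a fixed $\kappa\in(1,2]$. Hölder's inequality gives $m_0<\infty$.

### Hypothesis (C)

We recall the family of measures from [KPZ, §2.5 and Definitions 3.1, A.2]. A *control* is a triple $\chi=(G,\alpha,\beta)$ of predictable functionals on $\Omega$, as follows.

- The Lévy kernel $G$ is piecewise deterministic. It switches at countably-valued $(\mathcal F_s)$-stopping times, finitely often on each path. At each switch, a deterministic kernel is chosen from a countable list as a function of the past. The countable set of switching times may depend on the control; this is the stability under concatenation and bifurcation used in [KPZ].
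- The process $\alpha$ is positive definite and pathwise integrable.
- The function $\beta_s(x)$ is bounded by a constant times $1\wedge|x|$, and is strictly monotone, on the possible jump sizes.

Let $\Pi_G$ be the law of the *noise*, which between switches runs as an additive martingale with diffusion matrix $I_d$ and the chosen kernel. Under $\Pi_G$ set
$$
X^\chi=\int_0^\cdot\alpha_s^{1/2}\,dB_s^c+\int_0^\cdot\!\!\int_E\beta_s(x)\big(\mu(ds,dx)-G_s(dx)\,ds\big).
$$
The purpose of the monotonicity condition is *invertibility*: $X^\chi$ and the noise generate the same augmented filtration. As in [KPZ], we take invertibility to hold by definition. We check it for the controls we construct.

The family $\mathcal P=\mathcal P_H^\kappa$ consists of those laws $P=\Pi_G\circ(X^\chi)^{-1}$ for which $\hat a$ lies between two constant positive definite matrices and
$$
\mathbb E^P\int_0^T\!\!\int_E|x|^2\nu^P_s(dx)\,ds<\infty,\qquad \mathbb E^P\Big[\Big(\int_0^T|f_s^P(0,0,0)|^\kappa ds\Big)^{2/\kappa}\Big]<\infty. \tag{8}
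$$

To prove (C), let $t<T$, and let $Q_i$ come from the control $\chi^i$, with noise law $\Pi_i$ and state process $X^i$. We will switch from $\chi^1$ to $\chi^2$ at time $t$, after translating the history of the first noise into a history of the second.

Given $\mathcal F_t$, a noise runs as an additive process for a positive time after $t$. By Blumenthal's law, $\mathcal F_t^+=\mathcal F_t$ up to $\Pi_i$-null sets. So there is $D\in\mathcal F_t$ with $D=\{X^1\in A\}$ $\Pi_1$-a.s.

By invertibility, and since the noise a.s. does not jump at $t$, there is a Borel map $h$ with $B_{\cdot\wedge t}=h(X^2_{\cdot\wedge t})$ $\Pi_2$-a.s. Let $\theta$ be an $\mathcal F_t$-measurable $\Pi_1$-version of $h(X^1_{\cdot\wedge t})$. Because $Q_1=Q_2$ on $\mathcal F_t^+$,
$$
\operatorname{Law}_{\Pi_1}\big(\theta,\;X^1_{\cdot\wedge t},\;\mathbf 1_D\big)=\operatorname{Law}_{\Pi_2}\big(B_{\cdot\wedge t},\;X^2_{\cdot\wedge t},\;\mathbf 1_{\{X^2\in A\}}\big). \tag{9}
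$$
On the right, the last two entries are a.s. functions of the first. The same functions therefore relate the entries on the left.

Put $\Theta_s=\theta_{s\wedge t}+B_{s\vee t}-B_t$. Define $\chi=(G,\alpha,\beta)$ to be $\chi^2\circ\Theta$ on $(t,T]\times D$, and $\chi^1$ elsewhere. For $s\ge t$, the path $\Theta_{\cdot\wedge s}$ is $\mathcal F_s$-measurable. Hence $\chi$ is predictable and $G$ is piecewise deterministic. The pathwise conditions on $\alpha$ and $\beta$ are inherited.

By construction, $\Pi_G$ agrees with $\Pi_1$ on $\mathcal F_t$ and on $D^c$, and $X^\chi=X^1$ on $D^c$. On $D$, the conditional law of $\Theta$ given $\mathcal F_t$ is $\Pi_2(\cdot\mid B_{\cdot\wedge t}=\theta)$. By (9), $\Theta$ therefore maps $\Pi_G|_D$ to $\Pi_2|_{\{X^2\in A\}}$.

Moreover $X^\chi=X^2\circ\Theta$ on $D$. Up to time $t$ this follows from (9). After $t$, both sides integrate the same coefficients against the same noise increments. Thus $X^\chi$ has law $Q_1(\cdot\cap A^c)+Q_2(\cdot\cap A)$.

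The control $\chi$ is invertible. Up to time $t$, and on $D^c$, we recover the noise as for $\chi^1$. On $D$ we recover $\Theta$ as for $\chi^2$, and with it the noise increments after $t$.

Finally, the characteristics of the pasted law are those of $Q_1$ on $A^c$ and those of $Q_2$ on $A$. So the bounds on $\hat a$ and the conditions (8) are preserved. This proves (C). ∎

## 5. Hypothesis (B) cannot be omitted

**Proposition 4.** *There is a generator satisfying Assumptions 3.1 and 3.2 of [KPZ] for which the 2BSDE on $\mathcal P_H^\kappa$ with $\xi=0$ has two solutions.*

*Proof.* Let $d=T=1$ and $\bar\lambda_s=1/(1-s)$. Define
$$
F_s(y,z,u,a,\nu)=\lambda u(1)\quad\text{if }a=1\text{ and }\nu=\lambda\delta_1\text{ with }0\le\lambda\le\bar\lambda_s,
$$
and $F=+\infty$ otherwise. The domain depends only on time, as Assumption 3.1(i) allows. Condition 3.1(iv) holds with equality for $\gamma(x)=1\wedge|x|$, and $F$ does not depend on $(\omega,y,z)$.

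By (8), every $P\in\mathcal P_H^\kappa$ has $\hat a=1$ and $\nu^P=\lambda^P\delta_1$ with $0\le\lambda^P\le\bar\lambda$. The family contains Wiener measure, and $f^P(0,0,0)=0$. So both assumptions hold, and $(0,0,0)$ is a solution.

Let $N_s$ count the jumps of size $1$ up to time $s$. It is finite on every càdlàg path. Set
$$
Y_s=(1-s)^2\,2^{N_s},\qquad Z_s=0,\qquad U_s(x)=Y_{s-}\mathbf 1_{\{x=1\}} .
$$
Then $Y_0=1$ and $Y_1=0$. We show that this triple is also a solution.

*Dynamics.* We have $dY_s=-2\bar\lambda_sY_s\,ds+Y_{s-}\,dN_s$. This is (2) with
$$
dK^P_s=2(\bar\lambda_s-\lambda_s^P)\,Y_s\,ds\ge0 .
$$

*Integrability.* The process $4^{N_s}\exp(-3\int_0^s\lambda^P)$ is a positive local martingale. Hence $\mathbb E^P4^{N_s}\le(1-s)^{-3}$, that is, $\mathbb E^PY_s^2\le1-s$. Therefore, for every $P$,
$$
\mathbb E^P\!\int_0^1\|U_s\|_s^2\,ds=\mathbb E^P\!\int_0^1\lambda^P_sY_s^2\,ds\le1,\qquad \mathbb E^P\sup_sY_s^2\le1+3\,\mathbb E^P\!\int_0^1Y_{s-}^2\,dN_s\le4 .
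$$

*Minimality.* Fix $P$ and $t<s<r<1$. Follow a control for $P$ until time $s$. Afterwards use $\alpha=1$ and $\beta(x)=x$, with kernel $\bar\lambda\delta_1$ until time $r$ and kernel $0$ from then on. After $s$ the state and the noise have the same increments, so this control is invertible. Its law $Q$ satisfies (8) and belongs to $\mathcal P(t,P)$.

Under $Q$, the process $K^Q$ is constant on $[s,r]$, and $K_1^Q-K_r^Q=Y_r$. Thus
$$
\mathbb E^Q[K^Q_1-K^Q_t]=\mathbb E^P[K^P_s-K^P_t]+\mathbb E^QY_r\le\mathbb E^P[K^P_s-K^P_t]+\sqrt{1-r}.
$$
The right side tends to $0$ as $s\downarrow t$ and $r\uparrow1$. The essential infimum in (3) is therefore nonnegative with expectation zero, so (3) holds. ∎
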